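\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theoremintro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bfz}{\mathbf{z}}
\newcommand{\bfh}{\mathbf{h}}
\newcommand{\bfbeta}{\boldsymbol{\beta}}

\begin{document}

\title[Translation-invariant equations in squares]
{A short proof of logarithmic bounds for translation-invariant equations in squares}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
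We give a short proof of Henriot's theorem that a translation-invariant
pair of diagonal equations, one linear and one quadratic, in $s \geq 7$
variables and with the necessary sign conditions, has a non-trivial solution
in every subset of $[N]$ of density at least $2(\log N)^{-c}$.
The energy increment is replaced by a direct estimate for the $R$-th largest
quadratic Fourier coefficient of a minimal counterexample.
The counting, restriction and recurrence estimates that were
previously quoted are derived here from classical facts.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Roth~\cite{roth} showed that a subset of $[N]$ without three-term
arithmetic progressions has density $O(1/\log\log N)$, and
Heath-Brown~\cite{heathbrown} and Szemer\'edi~\cite{szemeredi} lowered this to
a negative power of $\log N$ by exploiting many Fourier coefficients at a time.
This note concerns the corresponding question for the system
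\begin{align}
\label{eq:system}
\begin{split}
	\lambda_1 n_1 + \dotsb + \lambda_s n_s &= 0, \\
	\lambda_1 n_1^2 + \dotsb + \lambda_s n_s^2 &= 0,
\end{split}
\end{align}
whose coefficients are non-zero integers with sum zero. Its solution set
is preserved by the maps $n \mapsto u + qn$.
A solution is \emph{non-trivial} if its coordinates are pairwise distinct.
Doubly logarithmic density bounds were found by Smith~\cite{smith} for
$s \geq 9$ and by Keil~\cite{keil} for $s \geq 7$.
Henriot~\cite[Theorem~2]{henriot1} then proved the following.

\begin{theoremintro}[Henriot]
\label{thm:main}
Let $s \geq 7$, and let $\lambda_1,\dots,\lambda_s$ be non-zero integers with
sum zero, including at least two of each sign.
There is $c = c(\lambda_1,\dots,\lambda_s) > 0$ such that, for all $N \geq 2$,
every subset of $[N]$ of density $\delta \geq 2(\log N)^{-c}$ contains a
non-trivial solution to~\eqref{eq:system}.
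\end{theoremintro}

The proof in~\cite{henriot1} extracts a set of frequencies of large energy,
smooths the balanced function along them, converts the resulting $L^2$ information
into a density increment, and iterates. It quotes three substantial results:
the circle method count of Smith and Keil, the restriction theorem of
Bourgain~\cite{bourgain93}, and the version by Green and Tao~\cite{greentao} of
Schmidt's theorem on quadratic recurrence~\cite{schmidt}.
Henriot later extended the scheme to other systems~\cite{henriot2}, recasting the
smoothing in terms of conditional expectations.
Two recent works also bear on~\eqref{eq:system}.
Chow, Prendiville and Vazquez~\cite{cpv} use arithmetic regularity to find
$\gg_\delta N^{s-3}$ solutions in a set of fixed density $\delta$.
A preprint of OpenAI~\cite{openai} gives quasipolynomial bounds in Szemer\'edi's
theorem. Applied to a single non-trivial solution of~\eqref{eq:system}, these
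imply more than Theorem~\ref{thm:main}, but their proof is far longer and
rests on the inverse theory of the Gowers norms.

Our aim is a simple proof, and we do not improve the bound.
The simplification has two parts. First, we bound the $R$-th largest quadratic
Fourier coefficient of a minimal counterexample, for each $R$ separately, and sum over $R$.
This takes about a page (Sections~\ref{sec:minimal} and~\ref{sec:finish}), and
it replaces the energy pigeonholing, the regularity computations, the $L^2$
increment and the iteration. Second, each of the three quoted results
is given a direct proof of at most about a page, in the form that we need.
There is no singular series or singular integral, no decomposition of a
kernel into major and minor arcs, and no induction on lattices.
Apart from elementary number theory, we quote only Weyl's inequality
for quadratic sums and Meyer's theorem on quadratic forms.

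Several ideas are borrowed. Working with an extremal set goes back to
Roth~\cite{roth}, and the resulting non-concentration property resembles
the spreadness of Kelley and Meka~\cite{kelleymeka}.
Treating $R$ frequencies together is the idea of Heath-Brown and Szemer\'edi.
Combining restriction with simultaneous linearization is the
idea of~\cite{henriot1}, whose Fourier set-up we also keep.
The sources of the auxiliary arguments are named where they occur.

\section{Notation}
\label{sec:notation}

We write $[N] = \{1,\dots,N\}$, $\T = \R/\Z$ and $e(x) = e^{2\pi i x}$.
The distance from $x$ to $\Z$ is $\|x\|$, the divisor function is $\tau$,
and $\E$ denotes an average over a finite set.
For $g : [N] \to \C$ we put $\|g\|_{L^2(N)} = (\E_{n \in [N]} |g(n)|^2)^{1/2}$, and
$1$ denotes the constant function on $[N]$.
On the frequency side, $\|\cdot\|_p$ is the $\ell^p$ norm for counting measure.
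The coefficients $\lambda_i$ are fixed as in Theorem~\ref{thm:main}.
Implicit constants may depend on them and on any subscripts,
but never on the small parameter $\kappa$ introduced below.

\section{Outline of the argument}
\label{sec:outline}

Let $A \subset [N]$ be a counterexample with exponent $c = \kappa$ and with $N$ minimal,
and let $f = 1_A/\delta$. By minimality, $f$ has average at most $K^\kappa$
on every progression of length $N^{1/K}$, for all $K$ at once.
Let $a_1 \geq a_2 \geq \dotsb$ be the moduli of the quadratic Fourier
coefficients of $f - 1$.

The phases belonging to $a_1,\dots,a_R$ are nearly constant on the cells of a partition of
$[N]$ into progressions of length $N^{1/O(R^3)}$. These $R$ coefficients
therefore hardly change when $f$ is replaced by its average $g$ over the cells.
Now $0 \leq g \leq (2R)^{O(\kappa)}$ and $g$ has mean $1$, so its variance is at most
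$(2R)^{O(\kappa)} - 1$. The restriction estimate, applied to $g - 1$, gives
\begin{align*}
	a_R \ll R^{-1/6 + \eps} \big( (2R)^{O(\kappa)} - 1 \big)^{1/2}.
\end{align*}
Since $1/6 > 1/7$, the sum $\sum_R a_R^7$ tends to zero with $\kappa$.
Hence $f$ counts about as many solutions as the constant function does,
which is a contradiction.

Section~\ref{sec:minimal} reduces the theorem to a statement about
non-concentrated functions, and Section~\ref{sec:setup} sets up the Fourier analysis.
The three auxiliary estimates are proved, independently of one another, in
Sections~\ref{sec:count}, \ref{sec:restr} and~\ref{sec:lin}.
The computation just sketched is done in Section~\ref{sec:finish}.

\section{The minimal counterexample}
\label{sec:minimal}

We first derive the theorem from the following proposition, whose
proof takes up the remaining sections.

\begin{proposition}
\label{prop:spread}
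Let $\kappa > 0$ be small enough in terms of $\lambda_1,\dots,\lambda_s$, and let
$\log N \geq 2^{1/\kappa}$. Suppose that $f : [N] \to [0,(\log N)^\kappa]$ has
mean $1$, and that
\begin{align}
\label{eq:spread}
	\E_{n \in P} f(n) \leq \Big( \frac{\log N}{\log |P|} \Big)^{\kappa}
\end{align}
for every arithmetic progression $P \subset [N]$ with $|P| \geq 2$.
Then the support of $f$ contains a non-trivial solution to~\eqref{eq:system}.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the theorem fails with $c = \kappa$, and take a counterexample
$A \subset [N]$ with $N \geq 2$ least. Since $2(\log N)^{-\kappa} \leq \delta \leq 1$,
we have $\log N \geq 2^{1/\kappa}$, and $f = 1_A/\delta$ is bounded by $(\log N)^\kappa$.
Let $P = u + q[L] \subset [N]$ with $2 \leq L < N$. The set
$\{ n \in [L] : u + qn \in A \}$ contains no non-trivial solution, so by minimality
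its density is less than
$2(\log L)^{-\kappa} \leq \delta (\log N / \log L)^\kappa$.
This is~\eqref{eq:spread}, which also holds for $P = [N]$.
Proposition~\ref{prop:spread} now gives a non-trivial solution in $A$, a contradiction.
\end{proof}

\section{Fourier-analytic set-up}
\label{sec:setup}

Let $\Lambda = \sum_i |\lambda_i|$, fix a prime $M$ with
$\Lambda N < M \leq 2\Lambda N$, and let
$G = (M^{-1}\Z/\Z) \times (M^{-2}\Z/\Z)$.
For $\bfz = (\alpha,\beta) \in G$ and $g : [N] \to \C$, put
\begin{align*}
	\phi_{\bfz}(n) = \alpha n + \beta n^2,
	\qquad
	S_g(\bfz) = \E_{n \in [N]}\, g(n) e(\phi_{\bfz}(n)).
\end{align*}
On $[N]^s$ the two forms in~\eqref{eq:system} are smaller in absolute value than
$M$ and $M^2$ respectively. Orthogonality therefore gives
\begin{align*}
	T(f_1,\dots,f_s)
	:= \frac{M^3}{N^s} \sum_{\substack{n_1,\dots,n_s \in [N] \\ \text{solving \eqref{eq:system}}}}
	f_1(n_1) \cdots f_s(n_s)
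	= \sum_{\bfz \in G} \prod_{i=1}^s S_{f_i}(\lambda_i \bfz).
\end{align*}
Multiplication by $\lambda_i$ permutes $G$. By H\"older's inequality, and since $s \geq 7$,
\begin{align}
\label{eq:holder}
	|T(f_1,\dots,f_s)| \leq \prod_{i=1}^s \|S_{f_i}\|_s \leq \prod_{i=1}^s \|S_{f_i}\|_7.
\end{align}

We use Weyl's inequality for quadratic sums in its classical logarithm-free
form~\cite[Theorem~6]{fjk}: there is an absolute constant $C \geq 1$ such that,
for all real $\alpha,\beta$ and integers $X \geq 1$,
\begin{align}
\label{eq:weyl}
	\Big| \sum_{n \in [X]} e(\alpha n + \beta n^2) \Big|
	\leq C \Big( \frac{X}{\sqrt{q}} + \sqrt{q} \Big)
	\quad \text{if } \Big| 2\beta - \frac{a}{q} \Big| \leq \frac{1}{q^2},\ (a,q) = 1.
\end{align}
It is convenient to restate this as an inverse theorem.

\begin{lemma}
\label{lem:weyl}
There is an absolute constant $C_0 \geq 1$ with the following property.
If $|\E_{n \in [X]}\, e(\alpha n + \beta n^2)| \geq \eta > 0$, then some
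integer $1 \leq r \leq C_0 \eta^{-2}$ satisfies
$\| r\beta \| \leq C_0 \eta^{-2} X^{-2}$.
\end{lemma}

\begin{proof}
Let $C_0 = 8C^2$ and $Y = (\eta X/2C)^2$. If $Y < 1$, take $r = 1$.
Otherwise Dirichlet's theorem gives coprime $a,q$ with $1 \leq q \leq Y$ and
$|2q\beta - a| \leq 1/Y$. Then~\eqref{eq:weyl} yields
$\eta X \leq CX/\sqrt{q} + \eta X/2$, so $q \leq 4C^2\eta^{-2}$, and we take $r = 2q$.
\end{proof}

\section{Solutions in the full interval}
\label{sec:count}

Only a lower bound for the number of solutions in $[N]$ is required.
As observed in~\cite{henriot2}, this is a question about one quadratic form in at
least five variables. We answer it by splitting off a hyperbolic plane, using
three standard facts from~\cite[Chapter~IV]{serre}.
A non-degenerate indefinite form over $\Q$ in at least five variables has a non-zero
rational zero (Meyer's theorem). A form in at least three variables over
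$\mathbb{F}_p$ has a non-zero zero. Finally, over a field of characteristic other than $2$, a
non-degenerate form with a non-zero zero is equivalent to $xy - \Psi(t)$, for
a non-degenerate form $\Psi$ in the remaining variables.

\begin{proposition}
\label{prop:count}
If $N$ is large enough, then $T(1,\dots,1) \gg 1$.
\end{proposition}

\begin{proof}
Equip $\Q^s$ with the form $\Phi(v) = \sum_i \lambda_i v_i^2$.
The plane spanned by $(1,\dots,1)$ and $(0,\dots,0,1)$ has Gram determinant
$-\lambda_s^2$, hence signature $(1,1)$. Its orthogonal complement is
\begin{align*}
	V = \Big\{ v \in \Q^s : \sum_i \lambda_i v_i = 0,\ v_s = 0 \Big\}.
\end{align*}
So $\Phi$ is non-degenerate on $V$, and it is indefinite there by the sign
condition. Since $\dim V = s - 2 \geq 5$, Meyer's theorem applies.
Put $k = s - 4 \geq 3$. After clearing denominators, we obtain a basis of $V$
consisting of integer vectors, in which $\Phi$ is a multiple of
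$xy - \Psi(t_1,\dots,t_k)$ with $\Psi$ integral and non-degenerate.

Let $\rho(x)$ be the number of $t \in [x]^k$ with $x \mid \Psi(t)$. This is a multiplicative
function of $x$. For all primes $p$ not dividing some fixed integer $\Delta \geq 1$, the form
$\Psi$ is equivalent over $\mathbb{F}_p$ to $t_1t_2 - \Psi'(t_3,\dots,t_k)$.
Counting the zeros with $t_1 \neq 0$ gives $\rho(p) \geq (p-1)p^{k-2}$.
Thus $\rho(x) \geq \varphi(x) x^{k-2}$ for squarefree $x$ coprime to $\Delta$,
where $\varphi$ is Euler's function. Such $x$ have positive density, and
$\sum_{x \leq X} x/\varphi(x) \ll X$, so $\sum_{x \leq X} \rho(x) \gg X^k$ for large $X$.

Each pair $(x,t)$ counted by this sum gives its own integer zero $(x,y,t)$, where
$y = \Psi(t)/x \ll X$. Taking $X$ to be a small multiple of $N$, we get
$\gg N^{s-4}$ integer vectors $v \in V$ with $\Phi(v) = 0$ and $\max_i |v_i| \leq N/4$.
Their translates $v + (m,\dots,m)$ with $N/4 < m \leq 3N/4$ are distinct,
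because $v_s = 0$. They form $\gg N^{s-3}$ solutions to~\eqref{eq:system} in $[N]^s$.
\end{proof}

\section{A discrete restriction estimate}
\label{sec:restr}

The next proposition is a form of Bourgain's restriction
theorem for the parabola~\cite{bourgain93}. The sixth moment, the duality step and
the truncated divisor function in its proof all come from his
work~\cite{bourgain89,bourgain93}; see also~\cite{keil}. The argument is shortened
by disposing of the linear frequency with Parseval's identity, which leaves
a count of pairs of points in $\T$.

\begin{proposition}
\label{prop:restr}
For distinct $\bfz_1,\dots,\bfz_R \in G$, any $g : [N] \to \C$ and any $\eps > 0$,
\begin{align*}
	\sum_{j=1}^R |S_g(\bfz_j)| \ll_\eps R^{5/6 + \eps} \|g\|_{L^2(N)}.
\end{align*}
\end{proposition}

We begin with the count of pairs.

\begin{lemma}
\label{lem:pairs}
Let $R \leq N$ and $k, Q \geq 1$. Let $(\beta_j)_{j \in J}$ be a family of at most $R$
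elements of $M^{-2}\Z/\Z$ in which no value occurs more than $k$ times.
Let $E(Q)$ be the number of $(i,j) \in J^2$ such that
$\| r(\beta_i - \beta_j) \| \leq Q/N^2$ for some integer $1 \leq r \leq Q$.
Then $E(Q) \ll_\eps kQR^{1+\eps}$.
\end{lemma}

\begin{proof}
We may assume that $Q \leq R$, since $E(Q) \leq R^2$. Put
$W(n) = \sum_{j \in J} e(n\beta_j)$ and $X = \lceil N^2/4Q \rceil$.
If $\|\theta\| \leq Q/N^2$, then the points $e(m\theta)$ with $m \in [X]$ lie on a
quarter circle, so $|\E_{m \in [X]}\, e(m\theta)|^2 \geq 1/2$. Hence
\begin{align*}
	E(Q) \leq 2 \sum_{r \leq Q} \sum_{i,j \in J}
	\big| \E_{m \in [X]}\, e(mr(\beta_i - \beta_j)) \big|^2
	= 2 \sum_{r \leq Q} \E_{m,m' \in [X]} |W(r(m - m'))|^2.
\end{align*}
The terms with $m = m'$ contribute $\ll QR^2/X \ll Q^2 \leq QR$. In the other terms,
each difference $m - m'$ occurs at most $X$ times and $n = r|m - m'|$ lies in $[M^2]$.
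Writing $\tau_Q(n)$ for the number of divisors $r \leq Q$ of $n$, we get
\begin{align}
\label{eq:pairs}
	E(Q) \ll QR + Q\, \E_{n \in [M^2]}\, \tau_Q(n) |W(n)|^2.
\end{align}
We have $|W| \leq R$, and $\E_{n \in [M^2]} |W(n)|^2 \leq kR$ by orthogonality.
For each integer $t \geq 1$, the divisor bound gives
\begin{align*}
	\E_{n \in [M^2]}\, \tau_Q(n)^t
	\leq \sum_{r_1,\dots,r_t \leq Q} \frac{1}{\operatorname{lcm}(r_1,\dots,r_t)}
	\leq \sum_{l \leq Q^t} \frac{\tau(l)^t}{l} \ll_t Q \leq R.
\end{align*}
Split the average in~\eqref{eq:pairs} according to whether $\tau_Q(n) \leq R^\eps$ or not.
The first part is at most $kR^{1+\eps}$, and the second is
$\ll_t R^2 \cdot R^{-\eps(t-1)} \cdot R$. Any $t \geq 1 + 2/\eps$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:restr}]
Normalize so that $\|g\|_{L^2(N)} = 1$, and suppose first that $R > N$.
If $n_1 + n_2 + n_3 = a$ and $n_1^2 + n_2^2 + n_3^2 = b$, then
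\begin{align*}
	3b - a^2 = 2(u^2 + uv + v^2), \qquad u = n_1 - n_2, \quad v = n_2 - n_3.
\end{align*}
The form $u^2 + uv + v^2$ represents $0$ once and each $m \geq 1$ at most $6\tau(m)$ times.
So each pair $(a,b)$ arises from $O_\eps(N^\eps)$ triples in $[N]^3$.
Since $M > 3N$, orthogonality and the Cauchy--Schwarz inequality give
\begin{align*}
	\|S_g\|_6^6 = \frac{M^3}{N^6} \sum_{a,b}
	\Big| \sum_{(n_1,n_2,n_3) \mapsto (a,b)} g(n_1)g(n_2)g(n_3) \Big|^2 \ll_\eps N^\eps.
\end{align*}
The result follows in this case from H\"older's inequality.

Now let $R \leq N$ and $k = R^{1/3}$. Write $\bfz_j = (\alpha_j,\beta_j)$, and sort the
indices into classes according to the value of $\beta_j$. For fixed $\beta$,
Parseval's identity gives $\sum_\alpha |S_g(\alpha,\beta)|^2 = M/N \ll 1$.
A class with $m > k$ members therefore contributes $\ll m^{1/2} \leq mk^{-1/2}$,
and all such classes together contribute $\ll Rk^{-1/2} = R^{5/6}$.

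Let $J$ be the set of remaining indices, and choose $u_j$ of modulus one with
$u_jS_g(\bfz_j) = |S_g(\bfz_j)|$. By the Cauchy--Schwarz inequality,
\begin{align*}
	\Big( \sum_{j \in J} |S_g(\bfz_j)| \Big)^2
	\leq \E_{n \in [N]} \Big| \sum_{j \in J} u_j e(\phi_{\bfz_j}(n)) \Big|^2
	\leq \sum_{i,j \in J} |S_1(\bfz_i - \bfz_j)|.
\end{align*}
By Lemma~\ref{lem:weyl}, at most $E(C_0\eta^{-2})$ terms of the last sum are
$\geq \eta$. By Lemma~\ref{lem:pairs}, that sum is thus
\begin{equation*}
	\ll_\eps \int_0^1 \min(R^2, kR^{1+\eps}\eta^{-2}) \, \mathrm{d}\eta
	\ll R \, (kR^{1+\eps})^{1/2} \leq R^{5/3 + \eps}. \qedhere
\end{equation*}
\end{proof}

\section{Recurrence and linearization}
\label{sec:lin}

We need Schmidt's recurrence theorem~\cite{schmidt} with the explicit dependence on the
dimension found by Green and Tao~\cite[Proposition~A.2]{greentao}. As they do, we use
Weyl's inequality to detect linear relations among the frequencies, and we exploit
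a kernel with non-negative Fourier coefficients. In place of their
descent through lattices, we take a maximal independent family of relations.

\begin{lemma}
\label{lem:rec}
Let $R \geq 1$ and $K \geq 2R$ be integers, and let
$\bfbeta = (\beta_1,\dots,\beta_R) \in \T^R$. There is an integer
$1 \leq q \leq K^{O(R^2)}$ such that $\|q^2\beta_j\| \leq 1/K$ for all $j$.
The implicit constant is absolute.
\end{lemma}

\begin{proof}
Let $H = K^4$ and $\Omega = \{-H,\dots,H\}^R$. Let $B = K^{C_1R}$, where the absolute
integer $C_1$ is so large that $B$ exceeds $C_0$, $R \cdot R!\,H^R$ and $2(2H+1)^R$.
Put $Y_t = B^{5(R+1-t)}$. Choose $t \in \{0,\dots,R\}$ maximal such that there are an
integer $1 \leq q_0 \leq B^{4t}$ and linearly independent $\bfh_1,\dots,\bfh_t \in \Omega$ with
\begin{align*}
	\| q_0^2\, \bfh_i \cdot \bfbeta \| \leq Y_t^{-2} \qquad (1 \leq i \leq t).
\end{align*}
The value $t = 0$ is admissible, with $q_0 = 1$.
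Let $\Omega_0$ be the set of elements of $\Omega$ in the rational span of the $\bfh_i$.
Let $d \leq B$ be the absolute value of a non-zero $t \times t$ minor of the matrix
$(\bfh_1,\dots,\bfh_t)$, with $d = 1$ if $t = 0$. By Cramer's rule, each $\bfh \in \Omega_0$
satisfies $d\bfh = \sum_i b_i\bfh_i$ for some integers $b_i$ with $\sum_i |b_i| \leq B$. Put
\begin{align*}
	p = dq_0, \qquad X = Y_t/B^2, \qquad
	w(\bfh) = \E_{n \in [X]}\, e(n^2p^2\, \bfh \cdot \bfbeta).
\end{align*}

If $\bfh \in \Omega_0$, then $\|p^2\, \bfh \cdot \bfbeta\| \leq B^2Y_t^{-2} \leq 1/(4X^2)$,
and so $\operatorname{Re} w(\bfh) \geq 0$.
If $\bfh \in \Omega \smallsetminus \Omega_0$, we claim that $|w(\bfh)| < 1/B$.
Otherwise Lemma~\ref{lem:weyl} gives $1 \leq r \leq B^3$ with
$\|rp^2\, \bfh \cdot \bfbeta\| \leq B^7Y_t^{-2}$. Then $q_1 = rdq_0 \leq B^{4(t+1)}$ satisfies
\begin{align*}
	\|q_1^2\, \bfh \cdot \bfbeta\| \leq B^{10}Y_t^{-2} = Y_{t+1}^{-2},
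	\qquad
	\|q_1^2\, \bfh_i \cdot \bfbeta\| \leq B^8Y_t^{-2} \leq Y_{t+1}^{-2},
\end{align*}
against the maximality of $t$.

Now consider the function on $\T^R$ given by
\begin{align*}
	F(x) = \prod_{j=1}^R \cos^{2H}(\pi x_j) = \sum_{\bfh \in \Omega} c_{\bfh}\, e(\bfh \cdot x).
\end{align*}
The $c_{\bfh}$ are non-negative and sum to $1$. The largest is $c_{\mathbf{0}}$, so
$c_{\mathbf{0}} \geq (2H+1)^{-R} \geq 2/B$. As $w(\mathbf{0}) = 1$, the previous paragraph gives
\begin{align*}
	\E_{n \in [X]} F(n^2p^2\bfbeta)
	= \sum_{\bfh \in \Omega} c_{\bfh} \operatorname{Re} w(\bfh)
	\geq c_{\mathbf{0}} - \frac{1}{B} \geq \frac{c_{\mathbf{0}}}{2} \geq K^{-7R} > e^{-4K^2}.
\end{align*}
On the other hand, $|\cos \pi x| \leq e^{-\pi^2\|x\|^2/2}$ for real $x$, so
$F(x) \leq e^{-\pi^2K^2}$ whenever some $\|x_j\|$ exceeds $1/K$.
Hence $q = np$ has the required property for some $n \in [X]$,
and $q \leq Xp \leq B^{5R+4}$.
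\end{proof}

The passage from recurrence to a partition is the two-step linearization
of Green and Tao~\cite{greentao}, also used in~\cite{henriot1}.

\begin{proposition}
\label{prop:lin}
There is an absolute constant $C_2 \geq 1$ with the following property.
Let $\bfz_1,\dots,\bfz_R \in G$, and let $L \geq 2$ be an integer with $L^{C_2R^3} \leq N$.
Then $[N]$ can be partitioned into progressions of length at least $L$ such that
$\|\phi_{\bfz_j}(n) - \phi_{\bfz_j}(n')\| \leq 6/L$ for all $j$,
whenever $n$ and $n'$ lie in the same progression.
\end{proposition}

\begin{proof}
Note that an interval of at least $ru$ integers can be cut into progressions of difference $r$,
each with between $u$ and $2u$ terms. Write $\bfz_j = (\alpha_j,\beta_j)$, put
$U = L^{2R+1}$, and take $q$ from Lemma~\ref{lem:rec} with $K = U^2L$.
If $C_2$ is large enough then $qU \leq N$, so we can cut $[N]$ into progressions
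$a + q[U']$ with $U \leq U' \leq 2U$. On one of these,
\begin{align*}
	\phi_{\bfz_j}(a + qm) = \phi_{\bfz_j}(a) + \gamma_jm + q^2\beta_jm^2,
	\qquad \gamma_j = q(\alpha_j + 2a\beta_j),
\end{align*}
and the quadratic term varies by at most $4U^2/K = 4/L$ modulo $1$.
Dirichlet's theorem gives $1 \leq r \leq L^{2R}$ with $\|r\gamma_j\| \leq L^{-2}$ for all $j$.
As $rL \leq U'$, we can cut $[U']$ into progressions of difference $r$ with between $L$ and $2L$ terms.
On each of them the linear term varies by at most $2/L$ modulo $1$.
\end{proof}

\section{From non-concentration to solutions}
\label{sec:finish}

We now prove Proposition~\ref{prop:spread}. Fix an absolute constant $D \geq 6$ such that
$(2R)^D \geq (2C_2R^3)^2$ for all $R \geq 1$. Assume that $\kappa \leq 1/(100D)$, and let
$N$ and $f$ be as in that proposition. The key point is that, as seen from any $R$ frequencies,
$f$ looks like a function bounded by a very small power of $2R$.

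\begin{lemma}
\label{lem:model}
For any $\bfz_1,\dots,\bfz_R \in G$ there is a function $g : [N] \to [0,(2R)^{D\kappa}]$ of mean
$1$ such that $|S_f(\bfz_j) - S_g(\bfz_j)| \ll \kappa/R$ for all $j$.
\end{lemma}

\begin{proof}
If $\log N \leq (2R)^D$, take $g = f$. Otherwise $\sqrt{\log N} \geq 2C_2R^3$, and
$L = \lfloor N^{1/(C_2R^3)} \rfloor$ satisfies
\begin{align*}
	L \geq N^{1/(2C_2R^3)} \geq e^{\sqrt{\log N}} \geq \log N
	\geq R \cdot 2^{1/(2\kappa)} \geq R/\kappa.
\end{align*}
Take the partition of Proposition~\ref{prop:lin}, let $P(n)$ be the progression containing $n$,
and let $g(n)$ be the average of $f$ over $P(n)$. Then $g \geq 0$ has mean $1$, and~\eqref{eq:spread} gives
$g \leq (2C_2R^3)^\kappa \leq (2R)^{D\kappa}$. Finally, since $f \geq 0$ has mean $1$,
\begin{equation*}
	S_g(\bfz_j) = \E_{n \in [N]}\, f(n)\, \E_{n' \in P(n)}\, e(\phi_{\bfz_j}(n'))
	= S_f(\bfz_j) + O(1/L). \qedhere
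\end{equation*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:spread}]
Enumerate $G$ as $\bfz_1,\bfz_2,\dots$ so that $a_j = |S_{f-1}(\bfz_j)|$ is non-increasing.
Fix $R \leq |G|$, and let $g$ be given by Lemma~\ref{lem:model} for $\bfz_1,\dots,\bfz_R$.
Since $g \geq 0$ has mean $1$, and $e^x - 1 \leq xe^x$, we have
\begin{align}
\label{eq:variance}
	\|g - 1\|_{L^2(N)}^2 = \E g^2 - 1 \leq (2R)^{D\kappa} - 1
	\leq D\kappa \log(2R) \, (2R)^{0.01} \ll \kappa R^{0.02}.
\end{align}
Proposition~\ref{prop:restr}, with $5/6 + \eps = 0.84$, now gives
\begin{align*}
	Ra_R \leq \sum_{j=1}^R |S_{g-1}(\bfz_j)| + O(\kappa) \ll \kappa^{1/2} R^{0.85}.
\end{align*}
Thus $a_R \ll \kappa^{1/2}R^{-0.15}$ for every $R$. As $7 \times 0.15 > 1$, we conclude that
\begin{align*}
	\|S_{f-1}\|_7 \ll \kappa^{1/2}.
\end{align*}
Proposition~\ref{prop:restr} also shows that the $R$-th largest value of $|S_1|$ is $O(R^{-0.16})$.
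So $\|S_1\|_7 \ll 1$, and hence $\|S_f\|_7 \ll 1$. Replace $f$ by $1$ in one argument of $T$ at a time,
using~\eqref{eq:holder} at each step. By Proposition~\ref{prop:count}, and since $\log N \geq 2^{1/\kappa}$,
we find for small enough $\kappa$ that
\begin{align}
\label{eq:many}
	T(f,\dots,f) = T(1,\dots,1) + O(\kappa^{1/2}) \gg 1.
\end{align}

It remains to discard the trivial solutions. For $m \in [N]$ we have $|S_{1_{\{m\}}}| = 1/N$
everywhere on $G$, so $\|S_{1_{\{m\}}}\|_7 \ll N^{-4/7}$. By~\eqref{eq:holder}, the solutions with
$n_1 = n_2$ contribute to $T(f,\dots,f)$ the amount
\begin{align*}
	\sum_{m \in [N]} f(m)^2\, T(1_{\{m\}},1_{\{m\}},f,\dots,f)
	\ll N (\log N)^{2\kappa} N^{-8/7} \leq N^{-1/7} \log N,
\end{align*}
and the same bound holds for every other pair of indices. When $\kappa$ is small,
$N$ is large and these contributions cannot account for~\eqref{eq:many}.
So the support of $f$ contains a non-trivial solution.
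\end{proof}

\section{Closing remarks}
\label{sec:remarks}

The argument of~\cite{henriot1} needs a restriction estimate with the $L^2$ norm on the right,
and the last section of that paper explains why Keil's weaker estimate
$\|S_g\|_p \ll_p \|g\|_\infty$, for $p > 6$, could not be used there. In the present argument it
would be enough. With $p = 6.25$, Keil's estimate and Lemma~\ref{lem:model} give
$a_R \ll R^{-0.15}$, while the case $R = 1$ of~\eqref{eq:variance} gives $a_1 \ll \kappa^{1/2}$
without any restriction estimate. Hence
\begin{align*}
	\sum_R a_R^7 \leq a_1^{0.1} \sum_R a_R^{6.9} \ll \kappa^{1/20},
\end{align*}
which suffices for~\eqref{eq:many}.

As in~\cite{henriot1}, the exponent $c$ depends on the coefficients. The reason is visible
in~\eqref{eq:many}, where $\kappa^{1/2}$ must be small compared with the density of solutions
in the full interval.

\begin{thebibliography}{99}

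\bibitem{bourgain89}
J.~Bourgain, \emph{On $\Lambda(p)$-subsets of squares},
Israel J. Math. \textbf{67} (1989), 291--311.

\bibitem{bourgain93}
J.~Bourgain, \emph{Fourier transform restriction phenomena for certain lattice subsets and
applications to nonlinear evolution equations. I. Schr\"odinger equations},
Geom. Funct. Anal. \textbf{3} (1993), 107--156.

\bibitem{cpv}
S.~Chow, S.~Prendiville and S.~Vazquez,
\emph{Arithmetic regularity as an alternative to transference},
preprint (2026), arXiv:2606.02312.

\bibitem{fjk}
H.~Fiedler, W.~Jurkat and O.~K\"orner, \emph{Asymptotic expansions of finite theta series},
Acta Arith. \textbf{32} (1977), 129--146.

\bibitem{greentao}
B.~Green and T.~Tao, \emph{New bounds for Szemer\'edi's theorem. II. A new bound for $r_4(N)$},
Analytic number theory, Cambridge Univ. Press, 2009, 180--204.

\bibitem{heathbrown}
D.~R. Heath-Brown, \emph{Integer sets containing no arithmetic progressions},
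J. London Math. Soc. (2) \textbf{35} (1987), 385--394.

\bibitem{henriot1}
K.~Henriot, \emph{Logarithmic bounds for translation-invariant equations in squares},
Int. Math. Res. Not. (2015), arXiv:1409.4501.

\bibitem{henriot2}
K.~Henriot, \emph{Additive equations in dense variables via truncated restriction estimates},
Proc. Lond. Math. Soc. (2017), arXiv:1508.05923.

\bibitem{keil}
E.~Keil, \emph{On a diagonal quadric in dense variables},
Glasg. Math. J. \textbf{56} (2014), 601--628.

\bibitem{kelleymeka}
Z.~Kelley and R.~Meka, \emph{Strong bounds for 3-progressions},
Proc. 64th IEEE Symposium on Foundations of Computer Science, 2023, 933--973.

\bibitem{openai}
OpenAI, \emph{Quasipolynomial bounds for arithmetic progressions},
preprint (September 2026), \texttt{github.com/openai/math}.

\bibitem{roth}
K.~F. Roth, \emph{On certain sets of integers},
J. London Math. Soc. \textbf{28} (1953), 104--109.

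\bibitem{schmidt}
W.~M. Schmidt, \emph{Small fractional parts of polynomials},
CBMS Regional Conference Series in Mathematics 32, Amer. Math. Soc., 1977.

\bibitem{serre}
J.-P. Serre, \emph{A course in arithmetic},
Graduate Texts in Mathematics 7, Springer, 1973.

\bibitem{smith}
M.~L. Smith, \emph{On solution-free sets for simultaneous quadratic and linear equations},
J. London Math. Soc. (2) \textbf{79} (2009), 273--293.

\bibitem{szemeredi}
E.~Szemer\'edi, \emph{Integer sets containing no arithmetic progressions},
Acta Math. Hungar. \textbf{56} (1990), 155--158.

\end{thebibliography}

\end{document}
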